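\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
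\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Necessary and sufficient conditions for type reduction\\ by quantum reference frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fewster, Janssen, Loveridge, Rejzner and Waldron proved that the joint invariants of a thermal quantum field and a quantum reference frame form a finite von Neumann algebra if a partition function of the frame converges. They left open the problem of finding a necessary and sufficient condition. We give one, for every invariant KMS state and every unimodular symmetry group. When the modular flow is ergodic, as it is in the de Sitter and Rindler vacua, we determine the type completely, for a faithful action of any second countable locally compact group and without assuming thermality. The invariant algebra is then always a factor. It is semifinite if and only if the group is unimodular and contains the modular flow, and of type $\mathrm{II}_1$ if and only if, in addition, the partition function converges. In all other cases we compute its Connes type. The main tool is the theorem that every faithful action preserving an ergodic state is strictly outer.
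\end{abstract}

\noindent\textbf{Keywords:} quantum reference frames, type reduction, crossed products, strictly outer actions

\section{Introduction}

The local algebras of quantum field theory are of type $\mathrm{III}$, and so have no trace with which to define an entropy. Chandrasekaran, Longo, Penington and Witten~\cite{CLPW} found that a trace appears in the de Sitter static patch once a clock is included and only time-translation invariant observables are kept. Fewster, Janssen, Loveridge, Rejzner and Waldron~\cite{FJLRW} identified the clock as a quantum reference frame (QRF) and turned this observation into a general theorem. In their setting a group $G=\RR\times H$, with $H$ compact, acts by $\alpha$ on a von Neumann algebra $\MM$. It preserves a faithful normal state $\omega$ which is KMS for $\RR$ at inverse temperature $\beta$. For a compactly stabilised QRF $(U_R,E,\HH_R)$, the physical observables form the algebra
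\begin{equation}\label{eq:N}
\NN=(\MM\otimes B(\HH_R))^{\alpha\otimes\Ad U_R}.
\end{equation}
By \cite[Thm.~5.5]{FJLRW}, $\NN$ is semifinite, and it is finite if
\begin{equation}\label{eq:old}
\int_\RR e^{-\beta\xi}\,m_{U_R}(\xi)\dd\xi<\infty ,
\end{equation}
where $m_{U_R}$ is the spectral multiplicity of the frame's Hamiltonian. The converse is proved there when $\MM$ is a type $\mathrm{III}_1$ factor and $H$ is trivial, and the search for an exact condition is left open. In particular, necessity remained undecided for the static patch with its rotations included.

Later work has enlarged the class of groups. Ali Ahmad, Klinger and Lin~\cite{AKL} proved that $\MM\rtimes G$ is semifinite when $G$ contains the modular flow of a suitably invariant weight. They obtained a partial converse by \emph{assuming} that $\MM$ has trivial relative commutant in $\MM\rtimes G$, and noted that factoriality of such crossed products is open. Klinger, Kudler-Flam and Satishchandran~\cite{KKS} gave further sufficient conditions and studied spinning observers, while systems of several clocks are treated in~\cite{DEHK}. What prevents these sufficient conditions from being reversed is the centre of the crossed product. In this paper we compute it.

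Section~\ref{sec:frames} fixes the setting and defines the partition function of a frame for any unimodular group. Section~\ref{sec:finite} gives an exact criterion for finiteness (Theorem~\ref{thm:finite}). The system splits the Plancherel measure into \emph{sector measures}, which do not depend on the frame, and $\NN$ is finite precisely when the frame's partition function converges in almost every sector. Condition~\eqref{eq:old} says that the \emph{average} over the sectors converges. For $G=\RR\times H$ we describe the sectors in terms of two-point functions (Proposition~\ref{prop:sectors}).

Section~\ref{sec:ergodic} treats states with ergodic modular flow. Here we prove a relative commutant theorem (Theorem~\ref{thm:commutant}), whose proof occupies Appendix~\ref{app}, and deduce a complete classification of $\NN$ (Theorem~\ref{thm:type}). Section~\ref{sec:appl} applies the results to the de Sitter static patch and the Rindler wedge.

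In summary, there are four main results. First, the question of~\cite{FJLRW} is answered with no hypothesis beyond those made there. Second, for an ergodic state and a faithful action, \eqref{eq:old} is itself necessary. Third, in that case type reduction occurs \emph{only} if the modular flow is geometric and $G$ is unimodular. Fourth, for the de Sitter static patch we characterise type $\mathrm{II}_1$ among all frames, compactly stabilised or not.

\section{Quantum reference frames and invariant observables}\label{sec:frames}

\subsection{Systems, frames and crossed products}

Hilbert spaces carrying representations are separable, and inner products are antilinear in the first argument. The group $G$ is locally compact and second countable, with left Haar measure and modular function $\delta$. On $L^2(G)$ we put $(\lambda_g\eta)(y)=\eta(g^{-1}y)$ and $(\rho_g\eta)(y)=\delta(g)^{1/2}\eta(yg)$, and we write $R(G)=\rho(G)''=\lambda(G)'$. The centre of an algebra $\cC$ is $\cZ(\cC)$. We refer to~\cite{Tak} for modular theory.

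\begin{definition}
A \emph{system} is a von Neumann algebra $\MM$ with separable predual, a faithful normal state $\omega$, and a continuous action $\alpha$ of $G$ preserving $\omega$. Let $\sigma$ be the modular group of $\omega$. The system is
\begin{itemize}
\item \emph{thermal} if $\sigma_s=\alpha_{\gamma(-\beta s)}$ for some $\beta>0$ and some continuous homomorphism $\gamma$ of $\RR$ into the centre of $G$;
\item \emph{ergodic} if the fixed point algebra $\MM_\omega$ of $\sigma$ is $\CC1$.
\end{itemize}
\end{definition}

We let $\MM$ act on its GNS space $\HH$, with cyclic vector $\Omega$, and put $U_ga\Omega=\alpha_g(a)\Omega$. The actions $\alpha$ and $\sigma$ commute, so centrality of $\gamma$ is automatic when $\alpha$ is faithful. The setting of \cite[Thm.~5.5]{FJLRW} is that of a thermal system with $G=\RR\times H$. For an ergodic system with $\MM\neq\CC$, the algebra $\MM$ is a type $\mathrm{III}_1$ factor and the modular operator $\Delta$ has no eigenvector in $\Omega^\perp$ \cite[Lem.~2.1]{MVerg}.

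A QRF is a continuous unitary representation $U_R$ of $G$ on $\HH_R\neq0$, together with a covariant POVM $E$ on a homogeneous space $G/H_0$. It is \emph{compactly stabilised} if $H_0$ is compact. In that case \cite[Thm.~4.4]{FJLRW} provides an isometry $W:\HH_R\to L^2(G)\otimes\KK$ with
\begin{equation}\label{eq:W}
WU_R(g)=(\lambda_g\otimes1)W,\qquad E(B)=W^*(1_B\otimes 1)W,
\end{equation}
where $B\subset G/H_0$ is identified with its preimage in $G$. Put $p=WW^*\in R(G)\otimes B(\KK)$. Let $\pi(a)$ act on $L^2(G,\HH)$ as multiplication by $y\mapsto\alpha_y(a)$. The crossed product is
\[
\cC=\MM\rtimes G=(\pi(\MM)\cup 1\otimes\rho(G))''=(\MM\otimes B(L^2(G)))^{\alpha\otimes\Ad\lambda},
\]
and by \cite[Thm.~4.9]{FJLRW}, suppressing factors of $1$,
\begin{equation}\label{eq:corner}
\NN\cong p\,(\cC\otimes B(\KK))\,p .
\end{equation}

We write $\Phi$ for the slice map $\omega\otimes\id$. It restricts to a faithful normal conditional expectation of $\cC$ onto $R(G)$. The dual weight of $\omega$ is $\hat\omega=\tau_G\circ\Phi$, where $\tau_G$ is the Plancherel weight. Its modular group is \cite[Thm.~X.1.17]{Tak}
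\begin{equation}\label{eq:dual}
\hat\sigma_s(\pi(a))=\pi(\sigma_s(a)),\qquad \hat\sigma_s(\rho_g)=\delta(g)^{is}\rho_g .
\end{equation}

\subsection{The partition function of a frame}

Suppose that $G$ is unimodular, so that $\tau_G$ is a trace, and that $\gamma$ is a central one-parameter subgroup. Write $\cZ(R(G))=L^\infty(\hat G,\mu)$ for a standard $\sigma$-finite measure space. When $G$ is of type I, we take the unitary dual with its Plancherel measure. The generator $\xi$ of $\lambda_{\gamma(t)}=e^{it\xi}$ is affiliated with $\cZ(R(G))$, and so is a function on $\hat G$.

\begin{definition}
The \emph{multiplicity} of a compactly stabilised QRF is the function $m:\hat G\to[0,\infty]$ such that $(\tau_G\otimes\Tr)(cp)=\int c\,m\dd\mu$ for all positive $c\in L^\infty(\hat G)$. Its \emph{partition function} is
\[
Z_R(\beta)=\int_{\hat G}e^{-\beta\xi}\,m\dd\mu .
\]
\end{definition}

Different choices of $W$ give equivalent projections $p$, and hence the same $m$. For $G=\RR\times H$ we have $\hat G=\RR\times\hat H$, and $\mu$ is $d_j\dd\xi/2\pi$ on the line labelled by an irreducible representation $j$ of dimension $d_j$. Then $m_{U_R}(\xi)=\sum_jd_jm(\xi,j)$, so $2\pi Z_R(\beta)$ is the integral in \eqref{eq:old}.

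In general $Z_R$ is a partition function per unit Haar volume.

\begin{lemma}
Let $U_R(\gamma(t))=e^{itH_R}$, and let $B\subset G/H_0$ be a Borel set of Haar volume $0<|B|<\infty$. Then
$Z_R(\beta)=|B|^{-1}\Tr\big(E(B)^{1/2}e^{-\beta H_R}E(B)^{1/2}\big)$, the trace being the supremum over bounded truncations of $e^{-\beta H_R}$.
\end{lemma}

\begin{proof}
If $a\in R(G)$ is convolution by $f\in L^2(G)$, then $a1_B$ has squared Hilbert--Schmidt norm $|B|\,\|f\|_2^2=|B|\,\tau_G(a^*a)$. By normality, $\Tr(1_Bx1_B)=|B|(\tau_G\otimes\Tr)(x)$ for all positive $x\in R(G)\otimes B(\KK)$. Apply this to $x=Wb(H_R)W^*=b(\xi)p$, with $b$ bounded and increasing to $e^{-\beta\,\cdot}$, and use \eqref{eq:W}.
\end{proof}

\section{Finiteness of the invariant algebra}\label{sec:finite}

In this section the system is thermal and $G$ is unimodular. We do not assume ergodicity, faithfulness of $\alpha$, or that $\MM$ is a factor.

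\subsection{An exact criterion}

Write $\cZ(\cC)=L^\infty(X)$ with $X$ standard. Since $\Phi$ is an $R(G)$-bimodule map, it sends $L^\infty(X)$ into $L^\infty(\hat G)$. Choose $w>0$ with $\int w\dd\mu=1$. Then $(B,B')\mapsto\int_{B'}\Phi(1_B)w\dd\mu$ extends to a probability measure on $X\times\hat G$. Its marginal $\kappa$ lies in the measure class of $X$, because $\Phi$ is faithful and normal. Disintegrating over $X$ and dividing by $w$ gives $\sigma$-finite measures $\nu_x$ on $\hat G$ such that
\begin{equation}\label{eq:nu}
\int_{\hat G}\Phi(z)\,f\dd\mu=\int_X z(x)\int_{\hat G}f\dd\nu_x\dd\kappa(x)
\end{equation}
for all nonnegative Borel functions $z$ and $f$. We call the $\nu_x$ the \emph{sector measures}. They depend only on the system, up to null sets and positive factors, and they average to $\mu$.

\begin{theorem}\label{thm:finite}
Consider a thermal system with $G$ unimodular, and a compactly stabilised QRF with multiplicity $m$. Then $\NN$ is semifinite. It is finite if and only if
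\begin{equation}\label{eq:new}
Z_x:=\int_{\hat G}e^{-\beta\xi}\,m\dd\nu_x<\infty\qquad\text{for $\kappa$-almost every }x\in X.
\end{equation}
Moreover, $\int_XZ_x\dd\kappa(x)=Z_R(\beta)$.
\end{theorem}

\begin{proof}
The trace is constructed as in~\cite{AKL}. As $\gamma$ is central, $e^{i\beta s\xi}=\rho_{\gamma(-\beta s)}$. Also $\rho_g\pi(a)\rho_g^*=\pi(\alpha_g(a))$. Hence \eqref{eq:dual} gives $\hat\sigma_s=\Ad e^{i\beta s\xi}$, and $\tau=\hat\omega(e^{-\beta\xi}\,\cdot\,)$ is a faithful normal semifinite trace on $\cC$. The restriction $\tau_\NN$ of $\tau\otimes\Tr$ to the corner \eqref{eq:corner} has the same properties.

For positive $z\in L^\infty(X)$, the bimodule property of $\Phi$ and \eqref{eq:nu} give
\begin{equation}\label{eq:central}
\tau_\NN(zp)=(\tau_G\otimes\Tr)\big(e^{-\beta\xi}\Phi(z)p\big)
=\int_{\hat G}\Phi(z)e^{-\beta\xi}m\dd\mu=\int_Xz(x)Z_x\dd\kappa(x).
\end{equation}
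Taking $z=1$ proves the last assertion. The formula also identifies $\cZ(\NN)=\cZ(\cC)p$ with $L^\infty(X_p)$, where $X_p=\{x:Z_x>0\}$.

If \eqref{eq:new} holds, put $z(x)=(1+Z_x)^{-1}$. Then $\tau_\NN(z\,\cdot\,)$ is a faithful normal finite trace. Conversely, suppose that $\NN$ has a faithful normal tracial state. By the Radon--Nikodym theorem for traces, this state is $\tau_\NN(z\,\cdot\,)$ for a measurable function $z:X_p\to(0,\infty)$. By \eqref{eq:central} and monotone convergence, $\int_{X_p}zZ_x\dd\kappa=1$. Thus $Z_x<\infty$ almost everywhere.
\end{proof}

\subsection{The sectors for $G=\RR\times H$ with compact $H$}

In the setting of~\cite{FJLRW}, the sectors are the ergodic components of a classical process in which the frame exchanges energy with the system. The description is in the spirit of the flow of weights~\cite{CT}.

Let $\cD=\MM\rtimes H$, with dual weight $\psi$. Time translations extend to automorphisms $\alpha_t$ of $\cD$ fixing $R(H)$. Let $e^{itL}$ implement them on $L^2(\cD,\psi)$. Let $L^\infty(Y)$ be the abelian algebra generated by the centres of $\MM_\omega\rtimes H$ and $R(H)$. Then $Y=\bigsqcup_{j\in\hat H}Y_j$, and $\psi$ defines a measure $\mathrm{d}y$ for which $Y_j$ has mass $d_j^2$.

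The algebra $L^\infty(Y)$ lies in the centraliser of $\psi$, so it acts on $L^2(\cD,\psi)$ from the left and from the right. The two actions commute with each other and with $L$. Let $\Lambda$ be a scalar spectral measure for these three commuting families, in variables $(y',y,\eta)\in Y\times Y\times\RR$. Its class is determined by the two-point functions $\psi(a^*f'\alpha_t(a)f)$, with $f,f'\in L^\infty(Y)$ and $\psi(a^*a)<\infty$.

\begin{proposition}\label{prop:sectors}
The algebra $L^\infty(X)$ consists of those $z\in L^\infty(\RR\times Y)$ for which
\begin{equation}\label{eq:inv}
z(\xi-\eta,y')=z(\xi,y)\qquad\text{almost everywhere with respect to }\mathrm{d}\xi\dd\Lambda(y',y,\eta).
\end{equation}
Give $\RR\times Y_j$ the measure $\mathrm{d}\xi\dd y/(2\pi d_j)$. The $\nu_x$ are the images in $\RR\times\hat H$ of its conditional measures over $X$.
\end{proposition}

\begin{proof}
A central element of $\cC$ commutes with $\rho(\RR)$, so it is fixed by $\sigma\otimes\id$. It therefore lies in $\MM_\omega\rtimes G=R(\RR)\otimes(\MM_\omega\rtimes H)$, and is central there. Hence $\cZ(\cC)\subset L^\infty(\RR\times Y)$.

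The map $a\,k(\xi)\mapsto a\otimes k$ identifies $L^2(\cC,\hat\omega)$ with $L^2(\cD,\psi)\otimes L^2(\RR,\mathrm{d}\xi/2\pi)$. Since $e^{-it\xi}a=\alpha_t(a)e^{-it\xi}$, left multiplication by $\xi$ becomes $\xi-L$, while right multiplication by $\xi$ remains $\xi$. So left and right multiplication by $z\in L^\infty(\RR\times Y)$ are given by the two sides of \eqref{eq:inv}. They agree exactly when $z$ is central.

Finally, $\Phi$ preserves $\hat\omega$, so $\Phi(z)(\xi,j)=d_j^{-2}\int_{Y_j}z(\xi,y)\dd y$. Insert this in \eqref{eq:nu}.
\end{proof}

For instance, suppose that $H$ is trivial, $\MM_\omega$ is a factor and $L$ has spectrum $\varepsilon\ZZ$. This is the case of a periodic state on a factor of type $\mathrm{III}_q$, with $q=e^{-\beta\varepsilon}$. Then $Y$ is a point and $X=\RR/\varepsilon\ZZ$. The algebra $\NN$ is finite if and only if
\[
\sum_{n\in\ZZ}e^{-\beta n\varepsilon}\,m_{U_R}(x+n\varepsilon)<\infty\qquad\text{for almost every }x.
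\]

\section{The type of the invariant algebra in an ergodic state}\label{sec:ergodic}

\subsection{A relative commutant theorem}

An action on a factor is \emph{strictly outer} if $\pi(\MM)'\cap\cC=\CC1$. For non-discrete groups this is stronger than outerness. It is known for minimal actions and infinite tensor powers~\cite{Vaes}, for outer actions on full factors~\cite{MVgap}, and under spectral gap conditions~\cite{Mor}. Houdayer and Marrakchi~\cite{HM} recently proved it for outer trace-preserving flows with full Connes spectrum. They use a resonance property of abelian groups which extends the Connes--Takesaki relative commutant theorem~\cite{CT}. The following result puts no restriction on the group.

\begin{theorem}\label{thm:commutant}
Consider an ergodic system, and let $K=\ker\alpha$. Then
\[
\pi(\MM)'\cap(\MM\otimes B(L^2(G)))=1\otimes L^\infty(G/K)',\qquad
\pi(\MM)'\cap\cC=1\otimes\rho(K)''.
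\]
In particular, every faithful action preserving an ergodic state is strictly outer.
\end{theorem}

The proof is in Appendix~\ref{app}. For compact $G$, strict outerness can also be deduced from the finiteness theorem for ergodic actions~\cite{HLS}.

\subsection{The classification}

We can now determine the type of $\NN$ without assuming that the system is thermal. The answer depends on the subgroup
\[
\mathsf T=\{s\in\RR:\ \sigma_s\in\alpha(G)\text{ and }\delta(g)^{is}=1\text{ for all }g\in G\}.
\]

\begin{theorem}\label{thm:type}
Consider an ergodic system with $\MM\neq\CC$ and $\alpha$ faithful, and any compactly stabilised QRF. Then $\NN$ is a factor, and exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\mathsf T=\RR$. Equivalently, $G$ is unimodular and the system is thermal. Then $\NN$ is of type $\mathrm{II}_1$ if $Z_R(\beta)<\infty$, and of type $\mathrm{II}_\infty$ otherwise.
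\item[(b)] $\mathsf T=\{0\}$. Then $\NN$ is of type $\mathrm{III}_1$.
\item[(c)] $\mathsf T=s_0\ZZ$ with $s_0>0$. Then $\NN$ is of type $\mathrm{III}_q$, where $q=e^{-2\pi/s_0}$.
\item[(d)] $\mathsf T$ is countable and dense. Then $\NN$ is of type $\mathrm{III}_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:commutant}, $\cC$ is a factor, and hence so is $\NN$. We compute the flow of weights of $\cC$, that is, the dual action on the centre of the core $\cC\rtimes_{\hat\sigma}\RR$.

Let $\tilde G=(G\times\TT)\rtimes\RR$, where $s\in\RR$ acts by $(g,w)\mapsto(g,\delta(g)^{is}w)$. Let $(g,w,s)\in\tilde G$ act on $\MM$ by $\alpha_g\sigma_s$. Then $\MM\rtimes\tilde G\cong(\cC\otimes R(\TT))\rtimes\RR$. By \eqref{eq:dual}, the central summand on which $\TT$ acts by its identity character is the core of $\cC$. The dual action of $r\in\RR$ multiplies $\rho_{(g,w,s)}$ by $e^{-irs}$.

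Put $K_1=\{(g,s)\in G\times\RR:\alpha_g\sigma_s=\id\}$. If $(g,s)\in K_1$, then $\alpha_g$ commutes with $\alpha(G)$. So $g$ is central and $\delta(g)=1$. The kernel of the action of $\tilde G$ is therefore the abelian group $\TT\times K_1$. By Theorem~\ref{thm:commutant}, the relative commutant of $\MM$ in the core is $R(K_1)=L^\infty(\hat K_1)$.

The centre of the core is the part of this algebra fixed under conjugation by $\tilde G$. The subgroups $\TT$ and $\RR$ act trivially on it. An element $h\in G$ multiplies $\rho_{(g,1,s)}$ by $\delta(h)^{-is}$, so it translates $\hat K_1$ by a character of $K_1$. The centre is thus $L^\infty(\hat K_0)$, where
\[
K_0=\{(g,s)\in K_1:\delta(h)^{is}=1\text{ for all }h\in G\}
\]
is the annihilator of these characters. The flow of weights is translation along the homomorphism $\RR\to\hat K_0$ dual to $K_0\ni(g,s)\mapsto s$.

This last map is continuous and injective, with image $\mathsf T$. Every locally compact abelian group has an open subgroup $\RR^n\times C$ with $C$ compact. Here injectivity forces $C$ to be trivial and $n\le1$. So either $K_0$ is countable and discrete, or $K_0\to\RR$ is a topological isomorphism.

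Suppose that $K_0$ is discrete. The flow is then an ergodic rotation of a compact group, with eigenvalue group $\mathsf T$. It is trivial, periodic with period $2\pi/s_0$, or aperiodic and recurrent, in cases (b), (c) and (d) respectively. This gives the stated types for $\cC$ \cite[Ch.~XII.1]{Tak}, and hence for $\NN$ by \eqref{eq:corner}.

Otherwise $\mathsf T=\RR$, so $\delta=1$. The inverse $s\mapsto(g_s,s)$ gives a continuous homomorphism $\gamma(t)=g_{t/\beta}$, for any choice of $\beta>0$, and the system is thermal. Conversely, a thermal system with $G$ unimodular has $\mathsf T=\RR$. Theorem~\ref{thm:finite} applies with $X$ a point, so $\NN$ is semifinite, and is finite exactly when $Z_R(\beta)<\infty$.

It remains to exclude type I. Suppose that $\xi$ had an eigenvector in $L^2(G)$. As the coefficients of $\lambda$ vanish at infinity, $\gamma(\RR)$ would be relatively compact. Then $\Delta$ would have pure point spectrum, which is impossible. So if $e\in R(G)$ is a nonzero projection with $\tau(e)<\infty$, the measure $B\mapsto\tau(e1_B(\xi))$ has no atoms. Thus $\cC$ contains nonzero projections of arbitrarily small trace, and is of type II.
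\end{proof}

In the setting of~\cite{FJLRW}, the action need not be faithful, and the kernel is easily accounted for.

\begin{corollary}\label{cor:RH}
Consider an ergodic thermal system with $\MM\ne\CC$ and $G=\RR\times H$, where $H$ is compact and $\gamma(t)=(t,e)$, and a compactly stabilised QRF. Then $K=\ker\alpha$ is contained in $H$, and $\NN=\bigoplus_O\NN_O$, where $O$ runs over the $H$-orbits in $\hat K$. Each nonzero $\NN_O$ is a type $\mathrm{II}$ factor. It is finite if and only if \eqref{eq:old} holds for the subrepresentation of $U_R$ on which $K$ acts through $O$.

In particular, if $H$ acts faithfully, then $\NN$ is a type $\mathrm{II}_1$ factor if and only if \eqref{eq:old} holds.
\end{corollary}

\begin{proof}
If $(t,h)\in K$ with $t\neq0$, then $U_{(t,e)}=U_{(0,h)}^*$ has pure point spectrum, and so does $\Delta$. Hence $K\subset H$. By Theorem~\ref{thm:commutant}, $\cZ(\cC)=\rho(K)''\cap R(G)'$. The minimal projections of this algebra are the sums of the isotypic projections of $\lambda|_K$ over the orbits $O$. Now use \eqref{eq:central}, and exclude type I as above.
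\end{proof}

\begin{remark}
For every $H$, the quasi-free KMS state of the CAR algebra over $L^2(\RR\times H)$ gives an ergodic system with faithful action. So, for a given frame, \eqref{eq:old} is \emph{equivalent} to finiteness of $\NN$ for all thermal systems.
\end{remark}

\begin{remark}\label{rem:krieger}
Ergodicity cannot be replaced by the assumption that $\MM$ is a type $\mathrm{III}_1$ factor. Let $\MM=L^\infty(Y_0)\rtimes\ZZ$ for an ergodic nonsingular transformation of type $\mathrm{III}_1$, and let $\TT$ act by the dual action. Let $\omega$ come from a probability measure in the given class, chosen so that no power $D^{is}$, $s\ne0$, of the Radon--Nikodym derivative is constant. Then $\RR\times\TT$ acts faithfully. For the frame $L^2(\RR)$ with trivial $\TT$-action, \eqref{eq:old} fails, but $\NN=L^\infty(Y_0)\otimes R(\RR)$ is abelian. For $G=\TT$ and $\HH_R=L^2(\TT)$ we have $\mathsf T=\{0\}$, but $\NN\cong L^\infty(Y_0)\otimes B(\ell^2(\ZZ))$ is semifinite.
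\end{remark}

\subsection{Frames that are not compactly stabilised}

The proofs of Theorems~\ref{thm:finite} and~\ref{thm:type} use only that $U_R$ is contained in a multiple of $\lambda$. An arbitrary representation splits as $U_R=U_{\rm r}\oplus U_{\rm s}$, where $U_{\rm r}$ has this property and $U_{\rm s}$ is disjoint from $\lambda$. Under a spectral condition on the system, the second summand decouples.

\begin{proposition}\label{prop:singular}
Suppose that $U|_{\Omega^\perp}$ is contained in a multiple of $\lambda$. Then, for every continuous unitary representation $U_R$,
\[
\NN=\NN_{\rm r}\oplus\big(1\otimes U_{\rm s}(G)'\big),
\]
where $\NN_{\rm r}$ is the invariant algebra of $U_{\rm r}$.
\end{proposition}

\begin{proof}
Let $P$ be the projection onto the space of $U_{\rm s}$, which is central in $U_R(G)'$. Let $T\in\NN$, so that $\Phi(T)\in U_R(G)'$. On $P\HH_R$, the map $v\mapsto(T-1\otimes\Phi(T))(\Omega\otimes v)$ intertwines $U_{\rm s}$ with $U|_{\Omega^\perp}\otimes U_R$. By Fell's absorption principle, the latter is contained in a multiple of $\lambda$, so the map vanishes. Since $\Omega$ is separating, $T(1\otimes P)=1\otimes\Phi(T)P$. The same holds for $T^*$. Hence $1\otimes P$ is central in $\NN$, and the corresponding summand is $1\otimes U_{\rm s}(G)'$.
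\end{proof}

\section{Application to the de Sitter static patch and the Rindler wedge}\label{sec:appl}

\paragraph{Example 1 (de Sitter static patch).}
Consider a theory on $n$-dimensional de Sitter spacetime, $n\geq2$, in a vacuum representation as in~\cite{BB}. We assume that $\mathrm{SO}_0(1,n)$ acts continuously and unitarily on $\HH\neq\CC\Omega$, and that its only invariant vectors are the multiples of $\Omega$. The algebra $\MM$ of the static patch is invariant under $G=\RR\times\mathrm{SO}(n-1)$. The vector $\Omega$ is cyclic and separating for $\MM$, and KMS for the static flow. The field may be interacting.

The action of $G$ is faithful, because $\mathrm{SO}_0(1,n)$ is simple with trivial centre. The static flow acts by dilations on a horospherical subgroup $\RR^{n-1}$. By the Howe--Moore theorem~\cite{HoMo}, this subgroup fixes no nonzero vector in $\Omega^\perp$. If $\mathbf P$ is its vector of generators, then $\log|\mathbf P|$ is defined on $\Omega^\perp$ and is translated by the static flow. By the Stone--von Neumann theorem, the static flow has Lebesgue spectrum on $\Omega^\perp$.

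The system is therefore ergodic. A representation of $G$ is contained in a multiple of $\lambda$ exactly when its Hamiltonian is absolutely continuous, so Proposition~\ref{prop:singular} also applies. Combining it with Theorem~\ref{thm:type} gives the following.

\begin{corollary}
For any such theory and any QRF, $\NN$ is semifinite. The singular part of the frame's Hamiltonian $H_R$ contributes a type $\mathrm{I}$ summand. The absolutely continuous part, if nonzero, contributes a type $\mathrm{II}$ factor. The algebra $\NN$ is a type $\mathrm{II}_1$ factor if and only if $H_R$ is absolutely continuous and \eqref{eq:old} holds.
\end{corollary}

This settles the cases left undecided in \cite[Sec.~6, Example~2]{FJLRW}. A clock tensored with $L^2(\mathrm{SO}(3))$, with no energy cost for angular momentum, gives a type $\mathrm{II}_\infty$ factor. If the spin-$l$ component has energy spectrum $[E_l,\infty)$, then $\NN$ is of type $\mathrm{II}_1$ if and only if $\sum_l(2l+1)^2e^{-\beta E_l}<\infty$.

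Subgroups realise the other cases of Theorem~\ref{thm:type}. Rotations alone give type $\mathrm{III}_1$. Time translations restricted to $t_0\ZZ$ give type $\mathrm{III}_q$ with $q=e^{-2\pi\beta/t_0}$. A countable dense group of time translations, with the discrete topology, gives type $\mathrm{III}_0$.

\paragraph{Example 2 (Rindler wedge).}
Consider a Poincar\'e covariant theory in four dimensions, with $\HH\ne\CC\Omega$, positive energy, a unique vacuum and the Bisognano--Wichmann property~\cite{BW}. A wedge is preserved by the unimodular group $G=\RR\times E(2)$ of boosts and transverse Euclidean motions. A boost-invariant vector is invariant under the two null translations, and so is a vacuum vector. Hence the system is ergodic. The action is faithful, since every nontrivial normal subgroup of the Poincar\'e group contains the translations.

Label the generic irreducible representations of $E(2)$ by the transverse momentum $k>0$. For a compactly stabilised frame, $\NN$ is a type $\mathrm{II}$ factor, and it is finite if and only if
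\[
\int_\RR\int_0^\infty e^{-2\pi\xi}\,m(\xi,k)\,k\dd k\dd\xi<\infty .
\]

Now suppose that the theory is also dilation covariant, with invariant vacuum, and adjoin the dilations to $G$. The action is still faithful and the modular flow is still geometric, but $\delta$ now takes every positive value. Therefore $\NN$ is of type $\mathrm{III}_1$ for \emph{every} compactly stabilised frame. Enlarging the symmetry group can thus undo type reduction.

\section{Conclusion}

For thermal systems with unimodular symmetry, finiteness of the invariant algebra is equivalent to convergence of the frame's partition function in almost every sector. For an ergodic state and a faithful action there is a single sector, and a geometric modular flow, unimodularity and a convergent partition function are together necessary and sufficient for type $\mathrm{II}_1$.

The results have three limits. For non-ergodic states the criterion is exact, but applying it requires an ergodic decomposition, and Remark~\ref{rem:krieger} shows that the answer depends on more than the type of $\MM$. For such states we have not treated non-unimodular groups or non-thermal actions. Finally, frames that are not compactly stabilised are covered only under the spectral hypothesis of Proposition~\ref{prop:singular}.

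\appendix

\section{Proof of the relative commutant theorem}\label{app}

We prove Theorem~\ref{thm:commutant}. The Fourier coefficients of an element of the relative commutant are shown to define a spectral measure on $G$. Ergodicity then forces the support of this measure to act in a way that commutes with it (Lemma~\ref{lem:exchange}). This allows each $g$ to act on its own Fourier coefficient (Lemma~\ref{lem:kms}), a mechanism akin to the resonance property of~\cite{HM}. Lemma~\ref{lem:exchange} is the step that handles non-abelian and non-unimodular groups.

\subsection{Reductions}

Write $\sigma_t$ also for $\sigma_t\otimes\id$. For $A\in\MM\otimes B(\KK)$,
\begin{equation}\label{eq:avg}
\frac1{2\ell}\int_{-\ell}^{\ell}\sigma_t(A)\dd t\longrightarrow1\otimes\Phi(A)\qquad\text{$\sigma$-weakly as }\ell\to\infty .
\end{equation}
Indeed, each limit point lies in $\MM_\omega\otimes B(\KK)=1\otimes B(\KK)$ and has the same image under $\Phi$ as $A$.

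Let $\cQ=\pi(\MM)'\cap(\MM\otimes B(L^2(G)))$. An operator $1\otimes t$ lies in $\cQ$ exactly when $t$ commutes with the functions $y\mapsto\varphi(\alpha_y(a))$, for $\varphi\in\MM_*$ and $a\in\MM$. These functions generate $L^\infty(G/K)$. So the first formula of the theorem follows once we show that
\begin{equation}\label{eq:goal}
\cQ\subset1\otimes B(L^2(G)).
\end{equation}
The second formula then follows from the commutation relation $(\lambda(G)\cup L^\infty(G/K))'=\rho(K)''$ of~\cite{Tak69}.

A Borel section identifies $L^2(G)$ with $L^2(G/K)\otimes L^2(K)$, and $\pi$ with an amplification of the corresponding map for $G/K$. We may therefore assume that $K$ is trivial. Since $\sigma_t\circ\pi=\pi\circ\sigma_t$, the algebra $\cQ$ is $\sigma$-invariant. Then \eqref{eq:avg} gives $1\otimes\Phi(\cQ)\subset\cQ$, and hence
\begin{equation}\label{eq:diag}
\Phi(\cQ)\subset L^\infty(G).
\end{equation}

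We first study $\cP=\cQ\cap(\MM\otimes\lambda(G)'')$. Let $A_c(G)$ consist of the compactly supported functions in the Fourier algebra $A(G)$, the predual of $\lambda(G)''$~\cite{Eym}. It is a uniformly dense $*$-subalgebra of $C_0(G)$, is dense in $A(G)$, and is invariant under translations and inversion. For $T\in\cP$ and $f\in A_c(G)$, put $T_f=(\id\otimes f)(T)\in\MM$.

Write $\eta^y(g)=\eta(g^{-1}y)$ and $f^\sharp(g)=\overline{f(g^{-1})}$. For $\eta,f\in A_c(G)$,
\begin{equation}\label{eq:slices}
(T(\Omega\otimes\eta))(y)=T_{\eta^y}\Omega,\qquad (T^*)_f=(T_{f^\sharp})^* .
\end{equation}
Both identities are checked on operators $b\otimes\lambda_g$ and extend by normality. The first expression is continuous in $y$.

Let $\LL\subset\HH$ be the closed span of all the vectors $T_f\Omega$. The map $\Ad(U_h\otimes\lambda_h)$ fixes $\pi(\MM)$ pointwise, and so preserves $\cP$. Hence $\LL$ is invariant under $U$.

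\subsection{Three lemmas}

\begin{lemma}\label{lem:pvm}
There are a projection valued measure $F$ on $G$, acting on $\LL$, and vectors $\zeta_T\in\LL$ such that $T_f\Omega=F(f)\zeta_T$ for all $T\in\cP$ and $f\in A_c(G)$.
\end{lemma}

\begin{proof}
Let $S,T\in\cP$. By \eqref{eq:diag}, $k\mapsto\Phi(S^*(1\otimes k)T)$ is a normal map of $L^\infty(G)$ into itself. It commutes with right translations, because $S$ and $T$ commute with $1\otimes\rho(G)$. By Wendel's theorem~\cite{Wen}, applied to its predual, there is a unique finite complex measure $\nu_{S,T}$ with
\[
\Phi(S^*(1\otimes k)T)(x)=\int_Gk(gx)\dd\nu_{S,T}(g).
\]
This measure is sesquilinear in $(S,T)$, and $\nu_{T,T}\geq0$. Take the matrix element between $\eta',\eta\in A_c(G)$ and substitute $y=gx$. By \eqref{eq:slices},
\[
\int k(y)\langle S_{\eta'^y}\Omega,T_{\eta^y}\Omega\rangle\dd y=\int k(y)\int\overline{\eta'^y}\,\eta^y\dd\nu_{S,T}\dd y .
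\]
The two functions multiplying $k$ are continuous, so they agree at $y=e$. Thus
\[
\langle S_{f'}\Omega,T_f\Omega\rangle=\int\overline{f'}f\dd\nu_{S,T}\qquad(f,f'\in A_c(G)).
\]

For $T^1,\dots,T^n\in\cP$, the matrix $(\nu_{T^i,T^j})$ is positive semidefinite. Hence $F(h)T_f\Omega=T_{hf}\Omega$ defines an operator on $\LL$ of norm at most $\|h\|_\infty$, for each $h\in A_c(G)$. This extends to a nondegenerate $*$-representation $F$ of $C_0(G)$. Finally, $f\mapsto T_f\Omega$ extends to an isometry on $L^2(\nu_{T,T})$ which intertwines multiplication with $F$. Let $\zeta_T$ be the image of the constant function $1$.
\end{proof}

\begin{lemma}\label{lem:exchange}
For every $g\in\supp F$, the operator $U_g|_\LL$ commutes with $F$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the limit of the averages $\frac1{2\ell}\int_{-\ell}^\ell$ along a free ultrafilter on $\mathbb N$. For a Hilbert space $\KK$, let $\mathfrak H_\KK$ be the Hausdorff completion of the bounded continuous functions $\RR\to\HH\otimes\KK$ in the form $\mathfrak m_t\langle v(t),w(t)\rangle$. For $A,B\in\MM\otimes B(\KK)$ and $\eta\in\KK$, put
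\begin{align*}
I_\KK\big(B_{23}A_{13}(\Omega\otimes\Omega\otimes\eta)\big)&=\big[t\mapsto\sigma_t(B)A(\Omega\otimes\eta)\big],\\
J_\KK\big(A_{13}B_{23}(\Omega\otimes\Omega\otimes\eta)\big)&=\big[t\mapsto A\sigma_t(B)(\Omega\otimes\eta)\big].
\end{align*}
By \eqref{eq:avg}, $I_\KK$ preserves inner products, so it defines an isometry of $\HH\otimes\HH\otimes\KK$ into $\mathfrak H_\KK$. So does $J_\KK$, because $A\sigma_t(B)(\Omega\otimes\eta)=(\Delta^{it}\otimes1)\sigma_{-t}(A)B(\Omega\otimes\eta)$. Testing on $A,B\in\MM\otimes1$ shows that $I_\KK^*J_\KK=\Xi\otimes1$, where the contraction $\Xi$ on $\HH\otimes\HH$ is given by
\[
\langle a\Omega\otimes b\Omega,\Xi(c\Omega\otimes d\Omega)\rangle=\mathfrak m_t\,\omega\big(a^*\sigma_t(b^*)\,c\,\sigma_t(d)\big).
\]
Take complex conjugates, and use $\omega\circ\sigma_t=\omega$ and the symmetry of $\mathfrak m$ under $t\mapsto-t$. This gives
\begin{equation}\label{eq:flip}
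\Xi^*=\Sigma\,\Xi\,\Sigma ,
\end{equation}
where $\Sigma$ is the tensor flip.

Now take $\KK=L^2(G)$, $A=T\in\cP$ and $B=\pi(d)$. Since $T$ commutes with every $\sigma_t(\pi(d))$, the two functions of $t$ above coincide. Hence
\[
\Xi_{12}\,T_{13}\,\pi(d)_{23}(\Omega\otimes\Omega\otimes\eta)=\pi(d)_{23}\,T_{13}(\Omega\otimes\Omega\otimes\eta).
\]
Let $\bU$ be multiplication by $y\mapsto U_y$ on $L^2(G,\HH)$. Then $\pi(d)=\bU(d\otimes1)\bU^*$, and $\bU$ fixes $\Omega\otimes L^2(G)$. The last identity therefore says that $\Xi_{12}T_{13}\bU_{23}=\bU_{23}T_{13}$ on $\Omega\otimes\HH\otimes L^2(G)$. This subspace is invariant under $\bU_{23}^*$, so
\begin{equation}\label{eq:exch}
\Xi_{12}T_{13}=\bU_{23}T_{13}\bU_{23}^*\qquad\text{on }\Omega\otimes\HH\otimes L^2(G).
\end{equation}

Define unitaries $V=\int\mathrm{d}F(g)\otimes\lambda_g$ on $\LL\otimes L^2(G)$ and $\Gamma=\int\mathrm{d}F(g)\otimes U_g$ on $\LL\otimes\HH$. By \eqref{eq:slices} and Lemma~\ref{lem:pvm}, $T(\Omega\otimes\eta)=V(\zeta_T\otimes\eta)$. Since $\bU(1\otimes\lambda_g)\bU^*=U_g\otimes\lambda_g$, we have $\bU_{23}V_{13}\bU_{23}^*=\Gamma_{12}V_{13}$. So \eqref{eq:exch} becomes
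\[
(\Xi-\Gamma)\big(F(\eta^y)\zeta_T\otimes v\big)=0\qquad(\eta\in A_c(G),\ y\in G,\ v\in\HH).
\]
That is, $\Xi=\Gamma$ on $\LL\otimes\HH$.

As $\LL$ is $U$-invariant, $\Gamma$ restricts to a unitary $\Gamma_0$ on $\LL\otimes\LL$. By \eqref{eq:flip}, $\Gamma_0^*=\Sigma\Gamma_0\Sigma$. For every Borel set $B\subset G$, the operator $\Gamma_0$ commutes with $F(B)\otimes1$, and therefore also with $1\otimes F(B)$. For $v,w\in\LL$ this means that
\[
\int_G\big\|[U_g,F(B)]w\big\|^2\dd\langle v,F(g)v\rangle=0 .
\]
The integrand is continuous in $g$ and $v$ is arbitrary, so the integrand vanishes on $\supp F$.
\end{proof}

\begin{lemma}\label{lem:kms}
For all $T\in\cP$ and $f\in A_c(G)$, we have $T_f\in\MM_\omega$.
\end{lemma}

\begin{proof}
Let $a\in\MM$, and let $\eta\in A_c(G)$ satisfy $\eta\ge0$ and $\int\eta=1$. Put $f_x(g)=f(gx)$. Take the matrix element of $T\pi(a^*)=\pi(a^*)T$ between $\Omega\otimes\bar f$ and $\Omega\otimes\eta$. By \eqref{eq:slices},
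\begin{equation}\label{eq:two}
\int\eta(x)\,\omega\big(T_{f_x}\alpha_x(a^*)\big)\dd x=\langle a\Omega,v\rangle,\qquad
v=\int f(y)\,U_y^*F(\eta^y)\zeta_T\dd y .
\end{equation}

We estimate $\|v\|$. Only the compact set $C=\supp F\cap(\supp f)(\supp\eta)^{-1}$ contributes to the spectral integrals in $v$. Let $O$ be a relatively compact neighbourhood of $e$. Partition $C$ into finitely many Borel sets $B_i$, with points $g_i\in B_i$ such that $g^{-1}g_i\in O$ for all $g\in B_i$. Substituting $y=g_ix$ in the contribution of $B_i$ gives
\[
v=\int U_x^*\sum_i f(g_ix)\,U_{g_i}^*F\big(\eta^{g_ix}1_{B_i}\big)\zeta_T\dd x .
\]
By Lemma~\ref{lem:exchange}, the $i$-th summand lies in $F(B_i)\LL$, so the summands are orthogonal. Hence
\[
\|v\|\le\int\Big(\sum_i\int_{B_i}\big|f(g_ix)\,\eta(g^{-1}g_ix)\big|^2\dd\nu_{T,T}(g)\Big)^{1/2}\dd x .
\]
As $O$ shrinks, $f(g_ix)\eta(g^{-1}g_ix)$ converges to $f(gx)\eta(x)$ uniformly in $g\in C$ and $x$. It also vanishes for $x$ outside a fixed compact set. Therefore
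\[
\|v\|\le\int\eta(x)\,\|T_{f_x}\Omega\|\dd x .
\]

Put $b=T_f$, and let the support of $\eta$ shrink to $e$ in \eqref{eq:two}. Translation is norm continuous in $A(G)$, so we obtain
\[
|\omega(ba^*)|\le\|a\Omega\|\,\|b\Omega\|\qquad(a\in\MM).
\]
Thus $\omega(ba^*)=\langle a\Omega,w\rangle$ for some $w\in\HH$ with $\|w\|\le\|b\Omega\|$. Taking $a=b$ gives $\omega(bb^*)\le\omega(b^*b)$. The same argument applies to $b^*=(T^*)_{f^\sharp}$, so equality holds. Then $\langle b\Omega,w\rangle=\|b\Omega\|^2$, which forces $w=b\Omega$. Hence $\omega(ba^*)=\omega(a^*b)$ for all $a$, which means that $b\in\MM_\omega$.
\end{proof}

\subsection{Completion of the proof}

By Lemma~\ref{lem:kms} and ergodicity, every $T_f$ is a scalar. Hence $\cP\subset1\otimes B(L^2(G))$.

Now let $T\in\cQ$ and $f_1,f_2\in C_c(G)$, and consider
\[
T'=\int_G\rho_h\,f_1Tf_2\,\rho_h^*\dd h .
\]
For every $u\in L^2(G,\HH)$ we have $\int\|f_i\rho_h^*u\|^2\dd h=\|f_i\|_2^2\|u\|^2$. By the Cauchy--Schwarz inequality, the integral defining $T'$ therefore converges weakly to a bounded operator. The map $\Ad\rho_h$ preserves $\pi(\MM)$, and hence $\cQ$, so $T'\in\cQ$. Also $T'$ commutes with $\rho(G)$. Thus $T'\in\cP$.

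Let $\varphi\in\MM_*$ satisfy $\varphi(1)=0$, and put $t=(\varphi\otimes\id)(T)$. Slicing $T'$ by $\varphi$ gives $\int\rho_hf_1tf_2\rho_h^*\dd h=0$. Choose a real $\eta'\in C_c(G)$ with $\int\eta'=1$. The elements $h$ with $\bar f_1\rho_h^*\eta'\neq0$ lie in a compact set. Choose $\eta\in C_c(G)$ equal to $1$ on a compact set so large that $f_2\rho_h^*\eta=\delta(h)^{-1/2}f_2$ for all these $h$. Since $\int\delta(h)^{-1}\eta'(yh^{-1})\dd h=1$ for every $y$, we obtain
\[
0=\int_G\langle\bar f_1\rho_h^*\eta',\,tf_2\rho_h^*\eta\rangle\dd h=\langle\bar f_1,tf_2\rangle .
\]
As $f_1$ and $f_2$ are arbitrary, $t=0$. As $\varphi$ is arbitrary, $T\in1\otimes B(L^2(G))$. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:commutant}. \qed

\end{document}
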